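\documentclass[a4paper,11pt]{article}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tL}{\tilde L}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\Large\bfseries $\tau$-functions and the Paneitz operator for anti-self-dual Yang--Mills fields on anti-self-dual four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lagrangian density of every holomorphic $\mathrm{GL}(M,\mathbb C)$ anti-self-dual Yang--Mills (ASDYM) field on every anti-self-dual four-manifold is locally given by $\tr(F_{ab}F^{ab})=\cP\ln\tau$. Here $\cP$ is the Paneitz operator and $\tau$ is a Fredholm determinant built from Ward's patching matrix. No other linear differential operator has this property. In particular, the squared Laplacian of earlier formulas suffices exactly when the metric is Ricci-flat. We also extend the Cauchy matrix construction to curved backgrounds, arbitrary seed fields and moving poles, and find its $\tau$-function in closed form. The formula of Li, Maruno and Zhang for their $(2+1)$-dimensional reduction is a special case, and it is extended to arbitrary seeds and nonconstant spectral parameters. Explicit examples are given in flat space and on $\mathbb{CP}^2$.

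\begin{description}
\item[Keywords:] Anti-self-dual Yang--Mills equation; Lagrangian density; $\tau$-function; Paneitz operator; Cauchy matrix
\item[MSC2020:] 37K10; 53C07; 53C28; 47B35
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

The anti-self-dual Yang--Mills (ASDYM) equations are integrable on any four-manifold whose Weyl tensor is anti-self-dual (ASD). Such a manifold has a twistor space, and ASDYM fields correspond to holomorphic vector bundles over it \cite{Penrose,Ward,AHS}. Many soliton equations are obtained from these fields by symmetry reduction \cite{MW}. As soliton equations are governed by $\tau$-functions, one may ask whether the basic gauge invariant of an ASDYM field, the Lagrangian density $\cL=\tr(F_{ab}F^{ab})$, is governed by a $\tau$-function too.

Li, Maruno and Zhang \cite{LMZ} recently obtained the $(2+1)$-dimensional nonlinear Schr\"odinger (NLS), derivative NLS and Heisenberg ferromagnetic equations from one constraint on the flat ASDYM equations. For Cauchy matrix solutions obeying that constraint they proved
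\begin{equation}\label{LMZ}
\cL=4\partial_z^2\partial_{\tilde z}^2\ln\det\Omega ,
\end{equation}
where $\Omega$ is the Cauchy-type matrix. This is a reduction of the four-dimensional identity
\begin{equation}\label{flat-formula}
\cL=\Box^2\ln\tau,\qquad \Box:=\nabla^a\nabla_a ,
\end{equation}
which is known, up to normalization, in the following settings.
\begin{enumerate}
\item \emph{Instantons on $\mathbb R^4$.} For the Atiyah--Drinfeld--Hitchin--Manin solutions, \eqref{flat-formula} is Osborn's formula \cite{CGOT,Osborn}.
\item \emph{Solitons in flat space.} McLoughlin \cite{McL} proved \eqref{flat-formula} for dressings of the vacuum with constant simple poles, and suggested that a more general relation may exist. Li \cite{Li} proved it for Darboux transformations of the vacuum with any constant invertible spectral matrix, and recovered Osborn's formula in this way.
\item \emph{Hyperk\"ahler four-manifolds.} Gerasimov and Kotov \cite{GK} obtained \eqref{flat-formula} for all unitary ASD connections on these manifolds, with $\tau$ the determinant of a Cauchy--Riemann operator on the twistor lines. This is the closest earlier result to ours. Their construction uses the flatness of one of the two spin bundles.
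\end{enumerate}
All these backgrounds are Ricci-flat. The present paper treats every ASD background. The operator that replaces $\Box^2$ is the Paneitz operator \cite{Paneitz}
\begin{equation}\label{Paneitz}
\cP:=\Box^2+\nabla_a\Big(2R^{ab}-\tfrac23Rg^{ab}\Big)\nabla_b ,
\end{equation}
where the sign convention makes $R$ positive on the round sphere. We prove three results.
\begin{enumerate}
\item[(i)] Every holomorphic ASDYM field on every ASD four-manifold locally satisfies $\cL=\cP\ln\tau$. The function $\tau$ is an explicit Fredholm determinant, and it vanishes exactly where Ward's Riemann--Hilbert problem has no solution (Theorem~\ref{thm-main}).
\item[(ii)] The operator $\cP$ is the only linear differential operator for which (i) holds. Hence \eqref{flat-formula} holds for all these $\tau$-functions if and only if the metric is Ricci-flat (Theorem~\ref{thm-unique}).
\item[(iii)] A Cauchy matrix dressing with any background, any seed and moving poles changes $\cL$ by $\cP\ln\tau_N$, where $\tau_N$ is $\det\Omega$ times an explicit factor (Theorem~\ref{thm-Cauchy}). This factor cannot be omitted even in flat space.
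\end{enumerate}

Several ingredients have precedents. The Ricci-flat versions of the identities \eqref{a-eq} and \eqref{box-factor} belong to the harmonic formalism and are used in \cite{GK}. Determinants on twistor lines were studied as $\tau$-functions by Mason, Singer and Woodhouse \cite{MSW}. The operator determinants used here come from the theory of block Toeplitz matrices \cite{Widom,Ehrhardt}; see \cite{CGL} for their role as $\tau$-functions. The homogeneous equation $\cP\rho=0$ occurs in the Penrose transform of differential forms \cite{ES}. A fourth-order scalar field sourced by $\tr(F\wedge F)$ occurs as the axion of \cite{Costello,BSS}.

Section~\ref{sec-2} fixes the conventions. Section~\ref{sec-3} proves a variation formula for $\cL$ and deduces (i) and (ii). Section~\ref{sec-4} contains (iii), its $(2+1)$-dimensional reduction and two examples. Section~\ref{sec-5} gives concluding remarks, and a residue calculation is placed in Appendix~\ref{app}.

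\section{The ASDYM equations on an ASD background}\label{sec-2}

All statements are local and all data are holomorphic. Real-analytic fields of Euclidean or split signature are included by complexification.

\subsection{Preliminaries}\label{sec-2-1}

Let $U$ be a complex four-manifold with a holomorphic metric. In spinor notation, $g_{ab}=\epsilon_{AB}\epsilon_{A'B'}$, with $\epsilon_{01}=\epsilon^{01}=1$ and $\kappa^A=\epsilon^{AB}\kappa_B$. We assume throughout that $g$ is ASD, that is, the Weyl spinor with primed indices vanishes.

Let $\cA$ be a $\mathfrak{gl}(M,\mathbb C)$-valued gauge potential with curvature $F$. The symbol $\nabla$ denotes the Levi-Civita connection coupled to $\cA$. It acts on columns, rows and endomorphisms in the fundamental, dual and adjoint representations, respectively. The ASD condition, the Bianchi identity and the Lagrangian density are
\begin{equation}\label{ASD}
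F_{AA'BB'}=\phi_{AB}\epsilon_{A'B'},\qquad
\nabla^A{}_{A'}\phi_{AB}=0,\qquad
\cL=2\tr(\phi^{AB}\phi_{AB}),
\end{equation}
where $\phi_{AB}=\phi_{BA}$. Under $g\mapsto\sigma^2g$, both $\cL$ and $\cP\rho$ are multiplied by $\sigma^{-4}$, for any function $\rho$ \cite{Paneitz}.

For the flat metric $2(\mathrm dz\,\mathrm d\tilde z-\mathrm dw\,\mathrm d\tilde w)$ we take
\begin{equation}\label{tetrad}
(\partial_{00'},\partial_{01'},\partial_{10'},\partial_{11'})=(\partial_z,\partial_{\tilde w},\partial_w,\partial_{\tilde z}),
\qquad \Box=2(\partial_z\partial_{\tilde z}-\partial_w\partial_{\tilde w}).
\end{equation}
In the $K$-gauge of \cite{LMZ} one has $\cA_z=\partial_{\tilde w}K$, $\cA_w=\partial_{\tilde z}K$, $\cA_{\tilde z}=\cA_{\tilde w}=0$, and
\begin{equation}\label{L-K}
\cL=4\tr\big(K_{\tilde z\tilde z}K_{\tilde w\tilde w}-K_{\tilde z\tilde w}^2\big).
\end{equation}

The following choice of conformal scale will simplify the calculations.

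\begin{lemma}\label{lem-scale}
Near any point $x_0$, the conformal class contains a metric with $R\equiv0$ and $R_{ab}(x_0)=0$. For this metric, $(\cP\rho)(x_0)=(\Box^2\rho)(x_0)$ for every function $\rho$, and the trace-free Ricci spinor satisfies
\begin{equation}\label{Bianchi}
\nabla^A{}_{A'}\Phi_{ABC'D'}\equiv0,\qquad \Phi_{ABC'D'}(x_0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The metric $\sigma^2g$ is scalar-flat when $\Box\sigma=R\sigma/6$. Prescribe at $x_0$ the 2-jet
\[
\sigma=1,\qquad \nabla_a\sigma=0,\qquad \nabla_a\nabla_b\sigma=\tfrac12\big(R_{ab}-\tfrac16Rg_{ab}\big).
\]
It satisfies the equation at $x_0$, so it extends to a local solution by the Cauchy--Kovalevskaya theorem. The prescribed Hessian is the Schouten tensor of $g$. Hence the Schouten tensor of $\sigma^2g$ vanishes at $x_0$, and so does its Ricci tensor.

For the new metric $\nabla_aR^{ab}=0$, so $\cP=\Box^2+2R^{ab}\nabla_a\nabla_b$. The first equation in \eqref{Bianchi} is the Bianchi identity when $R$ and the primed Weyl spinor both vanish \cite[Section~4.10]{PR}.
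\end{proof}

\subsection{The linear system}\label{sec-2-2}

Let $(\pi,o)$ range over the primed spin frames, $\epsilon_{A'B'}\pi^{A'}o^{B'}=1$. Fields may depend on $(\pi,o)$, and $\nabla$ then acts along horizontal lifts, so that $\nabla\pi=\nabla o=0$. Define
\begin{equation}
L_A:=\pi^{A'}\nabla_{AA'},\qquad \tL_A:=o^{A'}\nabla_{AA'},\qquad Y:=o^{A'}\frac{\partial}{\partial\pi^{A'}} .
\end{equation}
The operator $Y$ commutes with $\nabla$, and therefore $[Y,L_A]=\tL_A$.

In a local trivialization, the spectral parameter $\zeta$ is introduced by
\begin{equation}\label{frame}
\pi^{A'}=(1,-\zeta),\qquad o^{A'}=(0,1).
\end{equation}
A function of $(x,\zeta)$ is identified with a field that is independent of $o$ and homogeneous of degree $0$ in $\pi$. On such functions $Y=-\partial_\zeta$ at the frame \eqref{frame}. A prime on a function denotes $\partial_\zeta$. In flat space, $L_0=\nabla_z-\zeta\nabla_{\tilde w}$ and $L_1=\nabla_w-\zeta\nabla_{\tilde z}$. In general, $L_A$ also contains a term in $\partial_\zeta$.

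A \emph{twistor function} is a scalar or matrix function $f(x,\zeta)$, not coupled to $\cA$, with $L_Af=0$. A \emph{wave function} is an invertible matrix $\Psi(x,\zeta)$ whose columns satisfy $L_A\Psi=0$. We use two standard facts \cite{Penrose,AHS,MW}. The distribution spanned by $L_0,L_1$ on $U\times\mathbb{CP}^1$ is conformally invariant and integrable. The system $L_A\Psi=0$ is compatible if and only if $\cA$ is ASD.

Choose coordinates $(z,\tilde z,w,\tilde w)$ centered at $x_0$ in which the tetrad at $x_0$ is \eqref{tetrad}. Over $x_0$, the distribution is transverse to $\{z=w=0\}$ for $\zeta\ne\infty$, and to $\{\tilde z=\tilde w=0\}$ for $\zeta\neq0$. By the Frobenius theorem, initial data on the first slice extend uniquely to a solution near $\{x_0\}\times\{|\zeta|\le r\}$, for any $r>0$. Data on the second slice extend near $\{x_0\}\times\{|\zeta|\ge r\}$. In particular, the data $\zeta,\tilde z,\tilde w$ on the first slice give twistor functions
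\begin{equation}\label{t}
t_0=\zeta+O(|x|),\qquad t_1=\tilde z+\zeta w+O(|x|^2),\qquad t_2=\tilde w+\zeta z+O(|x|^2).
\end{equation}
Every germ of a twistor function at a point $(x_0,\zeta_0)$ with $\zeta_0\ne\infty$ is a function of $t_0,t_1,t_2$.

\section{The $\tau$-function of a general ASDYM field}\label{sec-3}

Let $D_+\subset\mathbb C$ be a finite union of disjoint closed discs, with positively oriented boundary $\Gamma$. Let $D_-$ be the closure of its complement in $\mathbb{CP}^1$. For a field $b$ evaluated at the frame \eqref{frame}, write
\[
\langle b\rangle:=\frac1{2\pi\mathrm i}\oint_\Gamma b\,\mathrm d\zeta .
\]
If a tensor-valued field $b$ is independent of $o$ and homogeneous of degree $-2$ in $\pi$, then
\begin{equation}\label{commute}
\nabla_a\langle b\rangle=\langle\nabla_ab\rangle .
\end{equation}
Indeed, $b\,\pi_{A'}\mathrm d\pi^{A'}$ is a one-form on the fiber. The primed spin connection acts on it by a Lie derivative along the fiber, which is exact.

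\subsection{A variation formula for the Lagrangian density}\label{sec-3-1}

\begin{lemma}\label{lem-key}
Let the metric be as in Lemma~\ref{lem-scale}. Near $\{x_0\}\times\Gamma$, let $\Psi$ be a wave function and let $X(x,\zeta)$ be an endomorphism-valued solution of $L_AX=0$. Then, at $x_0$,
\begin{equation}\label{key}
\cP\big\langle\tr(X\Psi'\Psi^{-1})\big\rangle=4\tr\big(\phi^{AB}\langle\tL_A\tL_BX\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
We use the Ricci identities \cite[Section~4.9]{PR} with $R=0$ and vanishing primed Weyl spinor. On a field without spinor indices,
\begin{equation}\label{Ricci-1}
[L_A,\tL_B]=\phi_{AB}+V_{AB},\qquad
V_{AB}:=\pm\Phi_{ABC'D'}\Big(\pi^{C'}\frac{\partial}{\partial\pi_{D'}}+o^{C'}\frac{\partial}{\partial o_{D'}}\Big),
\end{equation}
where $\phi_{AB}$ acts in the appropriate representation. On a gauge-invariant field $\kappa_C$,
\begin{equation}\label{Ricci-2}
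[L_A,\tL_B]\kappa_C=V_{AB}\kappa_C\pm W_{ABC}{}^D\kappa_D\pm\epsilon_{AB}\,\pi^{A'}o^{B'}\Phi_C{}^D{}_{A'B'}\kappa_D ,
\end{equation}
where $W_{ABCD}$ is the totally symmetric Weyl spinor. The signs marked $\pm$ depend on conventions and play no role.

\emph{Step 1.} Put $\alpha:=-(Y\Psi)\Psi^{-1}$. It is independent of $o$, has degree $-2$, and equals $\Psi'\Psi^{-1}$ at the frame \eqref{frame}. Since $L_BY\Psi=-\tL_B\Psi$, we have $L_B\alpha=(\tL_B\Psi)\Psi^{-1}$, and so
\[
L_AL_B\alpha=\big([L_A,\tL_B]\Psi\big)\Psi^{-1}=\phi_{AB}+(V_{AB}\Psi)\Psi^{-1}.
\]
Euler's relation gives $\partial\Psi/\partial\pi_{D'}=\pm\pi^{D'}Y\Psi$. Thus $V_{AB}\Psi=\Phi_{AB}Y\Psi$, with $\Phi_{AB}:=\pm\Phi_{ABC'D'}\pi^{C'}\pi^{D'}$, and
\begin{equation}\label{a-eq}
(L_AL_B+\Phi_{AB})\alpha=\phi_{AB}.
\end{equation}
As $L_AX=0$, the scalar $b:=\tr(X\alpha)$ satisfies
\begin{equation}\label{b-eq}
L_AL_Bb=\tr(X\phi_{AB})-\Phi_{AB}b .
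\end{equation}

\emph{Step 2.} We have $\epsilon^{A'B'}=\pi^{A'}o^{B'}-o^{A'}\pi^{B'}$, and $V_{AB}$ is symmetric. Hence, on gauge-invariant scalars,
\begin{equation}\label{box-factor}
\Box=\epsilon^{AB}(L_A\tL_B-\tL_AL_B)=2\tL^AL_A .
\end{equation}
Applying this twice gives
\begin{equation}\label{box2}
\tfrac14\Box^2b=\tL^A\tL^BL_AL_Bb+\tL^A\big([L_A,\tL^B]L_Bb\big).
\end{equation}
In the last term, use \eqref{Ricci-2} with $\kappa_C=L_Cb$. The Weyl term drops out, since two of its symmetric indices are contracted with each other. Each remaining term of $[L_A,\tL^B]L_Bb$ has the form $\Phi_{ACC'D'}\mu^{CC'D'}$ for some field $\mu$. By \eqref{Bianchi},
\[
\tL^A(\Phi_{ACC'D'}\mu^{CC'D'})=\Phi_{ACC'D'}\tL^A\mu^{CC'D'},\qquad
\tL^A\tL^B(\Phi_{AB}b)=\Phi_{AB}\tL^A\tL^Bb ,
\]
and both expressions vanish at $x_0$. Therefore \eqref{b-eq}, \eqref{box2} and the Bianchi identity in \eqref{ASD} give, at $x_0$,
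\[
\tfrac14\Box^2b=\tL^A\tL^B\tr(X\phi_{AB})=\tr(\phi^{AB}\tL_A\tL_BX).
\]
Finally, $\cP\langle b\rangle=\Box^2\langle b\rangle=\langle\Box^2b\rangle$ at $x_0$, by Lemma~\ref{lem-scale} and \eqref{commute}.
\end{proof}

The next statement is conformally invariant and holds for every ASD metric. From now on $\delta:=\partial_s$ denotes the derivative with respect to a parameter $s$, at fixed $(x,\zeta)$.

\begin{proposition}\label{prop-var}
\emph{(a)} If $f$ and $h$ are scalar twistor functions near $U\times\Gamma$, then $\cP\langle fh'\rangle=0$.

\emph{(b)} Let $\cA$ be a family of ASDYM fields depending holomorphically on $s$. For a given $s$, suppose that $X_\pm$ are endomorphism-valued, holomorphic near $U\times D_\pm$, and satisfy
\begin{equation}\label{X-eq}
L_AX_\pm=-\pi^{A'}\delta\cA_{AA'} .
\end{equation}
Then, for any wave function $\Psi$ near $U\times\Gamma$,
\begin{equation}\label{variation}
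\delta\cL=\cP\big\langle\tr\big((X_+-X_-)\Psi'\Psi^{-1}\big)\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
A conformal rescaling changes neither the hypotheses nor the contour integrals. It therefore suffices to prove each identity at a point $x_0$, in the scale of Lemma~\ref{lem-scale}. Part (a) is \eqref{key} with $M=1$, $\cA=0$, $X=f$ and $\Psi=e^h$.

For (b), put $X:=X_+-X_-$, so that $L_AX=0$. The tensor
\[
Z_{AA'BB'}:=\nabla_{AA'}\big(\nabla_{BB'}X_-+\delta\cA_{BB'}\big)
\]
is holomorphic in $\zeta$ on $D_-$, including $\zeta=\infty$. Equation \eqref{X-eq} gives $\pi^{B'}Z_{AA'BB'}=0$, that is,
\[
Z_{AA'B0'}=\zeta Z_{AA'B1'}.
\]
The curvature of the primed spin connection vanishes at $x_0$. So at that point
\[
Z_{AA'BB'}-Z_{BB'AA'}=\epsilon_{A'B'}E_{AB},\qquad E_{AB}:=\delta\phi_{AB}+[\phi_{AB},X_-].
\]
Combining the last two displays,
\[
Z_{A0'B0'}=\zeta Z_{A0'B1'}=\zeta\big(E_{AB}+Z_{B1'A0'}\big)=\zeta E_{AB}+\zeta^2Z_{B1'A1'} .
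\]
The left-hand side is bounded at $\zeta=\infty$. Hence $Z_{B1'A1'}=-E_{AB}(\infty)\zeta^{-1}+O(\zeta^{-2})$.

At the frame \eqref{frame}, $Z_{B1'A1'}$ differs from $\tL_B\tL_AX_-$ by a term independent of $\zeta$. Also, $\tL_B\tL_AX_+$ is holomorphic on $D_+$. Cauchy's theorem now gives
\[
\langle\tL_B\tL_AX\rangle=E_{AB}(\infty)=\delta\phi_{AB}+[\phi_{AB},X_-(\infty)].
\]
Insert this in \eqref{key}. The commutator does not contribute, because $[\phi^{AB},\phi_{AB}]=0$. The result is $4\tr(\phi^{AB}\delta\phi_{AB})=\delta\cL$.
\end{proof}

If $\Psi$ is a family of wave functions, then $\delta\Psi\,\Psi^{-1}$ satisfies \eqref{X-eq}. This follows by differentiating $L_A\Psi=0$ in $s$, and it is how $X_\pm$ will be obtained.

\subsection{The Fredholm determinant}\label{sec-3-2}

Now let $D_+$ be the unit disc. For a matrix function $u=\sum_mu^{[m]}\zeta^m$ holomorphic near $\Gamma$, let $T(u)=(u^{[i-j]})_{i,j\ge0}$ be the block Toeplitz operator on $\ell^2(\mathbb Z_{\ge0},\mathbb C^M)$. We use the following classical facts \cite{Widom,BS}.
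\begin{itemize}
\item The operator $T(uv)-T(u)T(v)$ is a product of two Hilbert--Schmidt Hankel operators. It vanishes if $u$ extends holomorphically to $D_-$ or $v$ to $D_+$. Summing its diagonal entries gives
\begin{equation}\label{trace}
\Tr\big(T(uv)-T(u)T(v)\big)=\sum_{m\ge1}m\tr\big(u^{[m]}v^{[-m]}\big).
\end{equation}
\item The operator $T(G)$ is invertible if and only if
\begin{equation}\label{RH}
G=\Psi_-^{-1}\Psi_+,\qquad \Psi_-(\infty)=I,
\end{equation}
with $\Psi_\pm$ holomorphic and invertible near $D_\pm$. In that case $T(G)^{-1}=T(\Psi_+^{-1})T(\Psi_-)$, and the factors depend holomorphically on parameters.
\end{itemize}

If $G$ is a twistor function, \eqref{RH} is Ward's Riemann--Hilbert problem. The two expressions $(L_A\Psi_\pm)\Psi_\pm^{-1}$, formed without gauge coupling, agree on $\Gamma$. By Liouville's theorem they equal $-\pi^{A'}\cA_{AA'}$ for a potential $\cA$. This potential has wave functions $\Psi_\pm$, so it is ASD. We call it the field with patching matrix $G$.

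\begin{theorem}\label{thm-main}
Let $(U,g)$ be an ASD four-manifold, and let $f_1,\dots,f_n$ be $M\times M$ twistor functions near $U\times\Gamma$. Put
\begin{equation}\label{tau}
G:=e^{f_1}\cdots e^{f_n},\qquad
\tau=\tau[f_1,\dots,f_n]:=\det\big(T(G)\,e^{-T(f_n)}\cdots e^{-T(f_1)}\big).
\end{equation}
Then $\tau$ is holomorphic on $U$, and \eqref{RH} is solvable at $x$ if and only if $\tau(x)\ne0$. Where $\tau\neq0$, the field with patching matrix $G$ satisfies
\begin{equation}\label{main}
\tr(F_{ab}F^{ab})=\cP\ln\tau .
\end{equation}
Up to gauge equivalence, every holomorphic $\mathrm{GL}(M,\mathbb C)$ ASDYM field arises in this way near each point, already with $n=1$.
\end{theorem}

\begin{proof}
Let $G_s$ and $\tau_s$ be obtained by replacing $f_n$ with $sf_n$. Then
\begin{equation}\label{Duhamel}
\delta\big(T(G_s)e^{-sT(f_n)}\big)=\big(T(G_sf_n)-T(G_s)T(f_n)\big)e^{-sT(f_n)}.
\end{equation}
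The right-hand side is a holomorphic family of trace-class operators. Integration in $s$ and induction on $n$ show that the operator in \eqref{tau} is the identity plus such a family. Thus $\tau$ is holomorphic, and it is nonzero exactly when $T(G)$ is invertible.

We first prove \eqref{main} near $x_0$ when all the $f_j$ are small there. We use induction on $n$, the case $n=0$ being trivial. Smallness ensures that $G_s=\Psi_-^{-1}\Psi_+$ factorizes for $|s|<2$. We have $T(G_sf_n)=T(\Psi_-^{-1})T(\Psi_+f_n)$, so \eqref{Duhamel} and \eqref{trace} give
\begin{align}
\delta\ln\tau_s&=\Tr\big(T(G_s)^{-1}T(G_sf_n)-T(f_n)\big)
=\Tr\big(T(\Psi_+^{-1})T(\Psi_+f_n)-T(f_n)\big)\notag\\
&=-\big\langle\tr\big((\Psi_+^{-1})'\Psi_+f_n\big)\big\rangle
=\big\langle\tr\big(f_n\Psi_+^{-1}\Psi_+'\big)\big\rangle .\label{dlogtau}
\end{align}
The functions $X_\pm:=\delta\Psi_\pm\Psi_\pm^{-1}$ satisfy \eqref{X-eq}, and
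\[
X_+-X_-=\Psi_-(\delta G_s)\Psi_+^{-1}=\Psi_+f_n\Psi_+^{-1}.
\]
Proposition~\ref{prop-var}(b) with $\Psi=\Psi_+$ therefore gives $\delta\cL=\cP\,\delta\ln\tau_s$. The identity \eqref{main} holds at $s=0$ by induction, so it holds at $s=1$.

For general data, replace every $f_j$ by $tf_j$ with $t\in\mathbb C$. Then $\tau(x_0)$ is an entire function of $t$ and equals $1$ at $t=0$, so the complement of its zero set is connected. On this complement $(\cL-\cP\ln\tau)(x_0)$ is holomorphic in $t$, and it vanishes for small $t$. Hence it vanishes at $t=1$ whenever $\tau(x_0)\ne0$.

Finally, let an ASDYM field be given. As in Section~\ref{sec-2-2}, choose wave functions near $\{x_0\}\times D_\pm$ with $\Psi_+=I$ on $\{z=w=0\}$ and $\Psi_-=I$ on $\{\tilde z=\tilde w=0\}$. Then $G:=\Psi_-^{-1}\Psi_+$ is a twistor function with $G(x_0,\zeta)=I$, so $f_1:=\ln G$ is a twistor function near $\{x_0\}\times\Gamma$. The gauge transformation $\Psi_-(x,\infty)^{-1}$ restores the normalization in \eqref{RH} and leaves $G$ unchanged.
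\end{proof}

\begin{remark}
In the hyperk\"ahler case, Theorem~\ref{thm-main} is a Riemann--Hilbert counterpart of the theorem of \cite{GK}. The general case does not follow from that one by conformal rescaling. For example, a Riemannian Einstein four-metric with nonzero Weyl tensor is, up to a constant factor, the only Einstein metric in its local conformal class \cite{Brinkmann}. So no open subset of $\mathbb{CP}^2$ with the Fubini--Study metric is conformally Ricci-flat.
\end{remark}

\subsection{Uniqueness of the operator}\label{sec-3-3}

\begin{theorem}\label{thm-unique}
Let $\mathcal D$ be a linear differential operator of any order on $U$. Suppose that $\cL=\mathcal D\ln\tau$ for all local data in Theorem~\ref{thm-main} with $M=1$ and $n\le2$. Then $\mathcal D=\cP$. In particular, $\cL=\Box^2\ln\tau$ holds for all the determinants \eqref{tau} if and only if $g$ is Ricci-flat.
\end{theorem}

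\begin{proof}
For $M=1$, $\ln\Psi_+$ is the part of $\ln G$ with nonnegative powers of $\zeta$. Integrating \eqref{dlogtau} gives, for small $f$ and $h$,
\[
\ln\tau[f,h]-\ln\tau[f]-\ln\tau[h]=\sum_{m\ge1}mf^{[m]}h^{[-m]}.
\]
By hypothesis and \eqref{main}, $\mathcal D-\cP$ annihilates the right-hand side. By bilinearity, this is true without the smallness assumption.

Fix $x_0$ and nonnegative integers $i,j,k,l$. With the twistor functions \eqref{t}, take
\[
f=t_0^{1-i-j}t_1^it_2^j,\qquad h=t_0^{-1}t_1^kt_2^l .
\]
To leading order in $x$, the only positive mode of $f$ is $f^{[1]}=w^iz^j$, and $h^{[-1]}=\tilde z^k\tilde w^l$. Hence
\[
\sum_{m\ge1}mf^{[m]}h^{[-m]}=w^iz^j\tilde z^k\tilde w^l+O\big(|x|^{i+j+k+l+1}\big).
\]
These functions span the jets of every order at $x_0$. Thus all coefficients of $\mathcal D-\cP$ vanish at $x_0$, which was arbitrary.

By \eqref{Paneitz}, $\cP=\Box^2$ if and only if $R_{ab}=\frac13Rg_{ab}$. Taking the trace gives $R=0$, so this condition is $R_{ab}=0$.
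\end{proof}

\section{Special solutions}\label{sec-4}

We now apply Proposition~\ref{prop-var} to solutions for which the $\tau$-function is a finite determinant.

\subsection{Cauchy matrix structure with moving poles}\label{sec-4-1}

In the Cauchy matrix approach \cite{LQYZ,LMZ} the spectral parameters are constant. On a general background $\zeta$ is not a twistor function, so the poles must depend on $x$. In flat space, dressing with such poles goes back to Belavin and Zakharov \cite{BZ}.

Fix a seed ASDYM field $\cA$, a point $x_0$, and $2N$ distinct complex numbers $p_1,\dots,p_N$, $q_1,\dots,q_N$. Choose the following data.
\begin{itemize}
\item Near $(x_0,p_i)$: a row solution $\eta_i$ of $L_A\eta_i=0$, and a scalar twistor function $h_i$ such that $h_i(x_0,\cdot)$ has a simple zero at $p_i$.
\item Near $(x_0,q_j)$: a column solution $\theta_j$ of $L_A\theta_j=0$, and a scalar twistor function $k_j$ such that $k_j(x_0,\cdot)$ has a simple zero at $q_j$.
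\end{itemize}
Let $\zeta=\xi_i(x)$ and $\zeta=\lambda_j(x)$ be the zeros of $h_i$ and $k_j$, and put $\Xi=\diag(\xi_i)$, $\Lambda=\diag(\lambda_j)$. Let $\eta$ be the $N\times M$ matrix with rows $\eta_i(x,\xi_i)$, and $\theta$ the $M\times N$ matrix with columns $\theta_j(x,\lambda_j)$. Define $\Omega$ by the Sylvester equation
\begin{equation}\label{Sylvester}
\Xi\Omega-\Omega\Lambda=\eta\theta,\qquad\text{that is,}\qquad
\Omega_{ij}=\frac{\eta_i(x,\xi_i)\,\theta_j(x,\lambda_j)}{\xi_i-\lambda_j}.
\end{equation}
We assume that $\det\Omega(x_0)\ne0$ and set
\begin{equation}\label{chi-tau}
\chi:=I+\theta\Omega^{-1}(\zeta-\Xi)^{-1}\eta,\qquad
\tau_N:=\frac{\det\Omega}{\prod_{i=1}^N\sqrt{h_i'(x,\xi_i)\,k_i'(x,\lambda_i)}} .
\end{equation}

\begin{theorem}\label{thm-Cauchy}
On any ASD four-manifold and for any seed $\cA$, the formula
\begin{equation}\label{dressed}
\pi^{A'}\widehat\cA_{AA'}=\pi^{A'}\cA_{AA'}-(L_A\chi)\chi^{-1}
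\end{equation}
defines an ASDYM field $\widehat\cA$ near $x_0$. Its Lagrangian density is
\begin{equation}\label{Cauchy-formula}
\widehat\cL=\cL+\cP\ln\tau_N .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the dressed field.} Equation \eqref{Sylvester} can be written as $(\zeta-\Xi)\Omega+\eta\theta=\Omega(\zeta-\Lambda)$. It follows that
\begin{equation}\label{chi-id}
\chi\theta=\theta\Omega^{-1}(\zeta-\Xi)^{-1}\Omega(\zeta-\Lambda),\qquad
\det\chi=\frac{\det(\zeta-\Lambda)}{\det(\zeta-\Xi)} .
\end{equation}
Since $\Omega$ is invertible, $\eta_i$ and $\theta_j$ are nonzero. Complete $\eta_i$, as first row, to an invertible matrix $B_i$ of row solutions. Complete $\theta_j$, as first column, to a wave function $C_j$. Put
\begin{equation}\label{local-Psi}
H_i:=\diag(h_i^{-1},1,\dots,1)B_i,\qquad
\Psi_i:=\chi H_i^{-1},\qquad
\widetilde\Psi_j:=\chi C_j\diag(k_j^{-1},1,\dots,1).
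\end{equation}
Only the first column of $\chi B_i^{-1}$ has a pole at $\xi_i$, and this pole is simple. The first column of $\chi C_j$ vanishes at $\lambda_j$, by \eqref{chi-id}. Hence $\Psi_i$ is holomorphic near $\xi_i$ and $\widetilde\Psi_j$ is holomorphic near $\lambda_j$. Both are invertible there, by the formula for $\det\chi$.

The matrices multiplying $\chi$ in \eqref{local-Psi} solve the seed linear system. So $(L_A\chi)\chi^{-1}$ equals $(L_A\Psi_i)\Psi_i^{-1}$ near $\xi_i$ and $(L_A\widetilde\Psi_j)\widetilde\Psi_j^{-1}$ near $\lambda_j$. It is thus holomorphic for all $\pi\neq0$ and homogeneous of degree one, hence linear in $\pi$. This defines $\widehat\cA$. Multiplication by $\chi$ takes wave functions of $\cA$ to wave functions of $\widehat\cA$, so $\widehat\cA$ is ASD.

\emph{Step 2: variation of the data.} Suppose that $h_i$ and $\eta_i$ depend holomorphically on $s$, while $\cA$, $k_j$ and $\theta_j$ are fixed. Then
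\begin{equation}\label{Cauchy-var}
\delta\widehat\cL=\cP\,\delta\ln\tau_N .
\end{equation}
This is proved in Appendix~\ref{app} by evaluating the residues in \eqref{variation}.

\emph{Step 3: deformation to the seed.} Multiplying by constants, we may assume that $h_i'(x_0,p_i)=k_i'(x_0,q_i)=1$. Let $\Psi_0$ be the seed wave function equal to $I$ on $\{z=w=0\}$. In the coordinates \eqref{t}, write
\[
h_i=\check h_i(t_0-p_i,t_1,t_2),\qquad
k_i=\check k_i(t_0-q_i,t_1,t_2),\qquad
\eta_i=\check\eta_i(t_0-p_i,t_1,t_2)\Psi_0^{-1}.
\]
Choose constant rows $c_i$ with $c_i\theta_i(x_0,q_i)\ne0$. For $|s|<2$, put $p_i(s):=sp_i+(1-s)q_i$ and
\begin{align*}
h_i^s&:=\big(s\check h_i+(1-s)\check k_i\big)(t_0-p_i(s),t_1,t_2),\\
\eta_i^s&:=\big(s\check\eta_i+(1-s)c_i\big)(t_0-p_i(s),t_1,t_2)\,\Psi_0^{-1}.
\end{align*}
The function $h_i^s(x_0,\cdot)$ has a simple zero at $p_i(s)$, and $s=1$ gives the original data. The differences $p_i(s)-p_j(s)$ for $i\neq j$, the differences $p_i(s)-q_j$, and $\det\Omega(x_0)$ are rational in $s$ and nonzero at $s=1$. So the deformed data satisfy our assumptions outside a finite set of values of $s$. By \eqref{Cauchy-var}, the function
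\[
d(s):=(\widehat\cL-\cL-\cP\ln\tau_N)(x_0)
\]
is constant on the complement of this set. It remains to show that $d(s)\to0$ as $s\to0$.

Since $h_i^0=k_i$, we have $\xi_i-\lambda_i=s\,m_i(x,s)$, with $m_i$ holomorphic near $(x_0,0)$ and
\[
m_i(x_0,s)=p_i-q_i\neq0,\qquad
m_i(x,0)=-\frac{\delta h_i^s}{k_i'}\bigg|_{s=0,\ \zeta=\lambda_i}.
\]
The off-diagonal entries of $\Omega$ are holomorphic near $(x_0,0)$. Hence $s\Omega$ is holomorphic there, and at $s=0$ it is diagonal and invertible. Thus $\Omega^{-1}$ is holomorphic and vanishes at $s=0$. Evaluating \eqref{dressed} for large $\zeta$, we see that $\widehat\cA$ is holomorphic in $(x,s)$ and equals $\cA$ at $s=0$. So $\widehat\cL\to\cL$.

Similarly, $s^N\tau_N$ is holomorphic and nonzero near $(x_0,0)$, and
\[
s^N\tau_N\big|_{s=0}=\pm\prod_{i=1}^N\gamma_i(x,\lambda_i),\qquad
\gamma_i:=\frac{\eta_i^0\theta_i}{\delta h_i^s|_{s=0}} .
\]
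Each $\gamma_i$ is a nonvanishing twistor function near $(x_0,q_i)$. Moreover,
\[
\ln\gamma_i(x,\lambda_i)=\Res_{\zeta=\lambda_i}\frac{\ln\gamma_i}{k_i}\,k_i' ,
\]
which $\cP$ annihilates by Proposition~\ref{prop-var}(a). Therefore $\cP\ln\tau_N=\cP\ln(s^N\tau_N)\to0$, and $d(1)=0$. The same argument applies at every point near $x_0$.
\end{proof}

\subsection{Flat space and the $(2+1)$-dimensional reduction}\label{sec-4-2}

Take the flat metric and a seed in the $K$-gauge. Expanding \eqref{dressed} at $\zeta=\infty$ shows that $\widehat\cA$ is again in the $K$-gauge, with
\begin{equation}\label{K-hat}
\widehat K=K+\theta\Omega^{-1}\eta .
\end{equation}
The constraint of \cite{LMZ} on $K$ is $\partial_{\tilde w}K=[K,C]$, with $C$ constant. For $C=\frac12\diag(1,-1)$, it turns the ASDYM equations into the $(2+1)$-dimensional NLS system for $(K_{21},-K_{12})$.

\begin{proposition}\label{prop-flat}
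\emph{(a)} Let the seed satisfy $\partial_{\tilde w}K=[K,C]$. Suppose that $\partial_{\tilde w}\eta_i=\eta_iC$ and $\partial_{\tilde w}\theta_j=-C\theta_j$, and that $h_i,k_j$ are functions of $\zeta$ and $\tilde z+\zeta w$. Then $\widehat K$ satisfies the same constraint, and
\begin{equation}\label{reduced}
\widehat\cL=\cL+4\partial_z^2\partial_{\tilde z}^2\ln\det\Omega .
\end{equation}

\emph{(b)} Let $\Xi,\Lambda$ be constant $N\times N$ matrices with disjoint spectra, not necessarily diagonalizable. Let
\[
\eta_z=\Xi\eta_{\tilde w},\qquad \eta_w=\Xi\eta_{\tilde z},\qquad
\theta_z=\theta_{\tilde w}\Lambda,\qquad \theta_w=\theta_{\tilde z}\Lambda,\qquad
\Xi\Omega-\Omega\Lambda=\eta\theta .
\]
Where $\det\Omega\neq0$, the field $K=\theta\Omega^{-1}\eta$ has density $\cL=\Box^2\ln\det\Omega$.
\end{proposition}

\begin{proof}
(a) The functions $\xi_i$, $\lambda_j$ and the denominator of $\tau_N$ depend only on $(\tilde z,w)$, and $\Box$ annihilates every function of $(\tilde z,w)$. The conditions on $\eta_i,\theta_j$ give $\partial_{\tilde w}\Omega=0$. Both claims now follow from \eqref{K-hat} and \eqref{Cauchy-formula}.

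(b) If $\Xi$ and $\Lambda$ have simple spectra, diagonalize them. This leaves $K$ unchanged and multiplies $\det\Omega$ by a constant. The claim is then Theorem~\ref{thm-Cauchy} with zero seed, $h_i=\zeta-\xi_i$ and $k_j=\zeta-\lambda_j$.

In general, center the coordinates at the point considered, and let $\eta_*(\tilde z,\tilde w)$ be the restriction of $\eta$ to $z=w=0$. The equations for $\eta$ have the unique solution
\[
\eta=\frac1{2\pi\mathrm i}\oint(\zeta-\Xi)^{-1}\eta_*(\tilde z+\zeta w,\tilde w+\zeta z)\,\mathrm d\zeta ,
\]
where the contour is a circle enclosing the spectrum. There is a similar formula for $\theta$. For fixed initial data, both sides of the claimed identity are therefore holomorphic in $(\Xi,\Lambda)$. Matrices with simple spectra are dense, so the claim follows.
\end{proof}

When $\partial_{\tilde w}\Omega=0$, part (b) is the formula \eqref{LMZ} of \cite{LMZ}. Part (b) lies in the setting of \cite{McL,Li}, and is included to show how that setting is recovered. Part (a) extends \eqref{LMZ} to nonzero seeds and to poles that depend on $(\tilde z,w)$.

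\subsection{Examples}\label{sec-4-3}

The first example shows that the denominator of $\tau_N$ is needed. The second shows the effect of the curvature terms in $\cP$. In both, $N=1$.

\begin{enumerate}
\item \emph{Moving poles in flat space.} Take $M=1$, zero seed, $\eta_1=\theta_1=1$, and
\[
h_1=k_1=\zeta(\tilde w+\zeta z)-(\tilde z+\zeta w).
\]
Let $\xi$ and $\lambda$ be the two roots, and put $\varrho^2:=(\tilde w-w)^2+4z\tilde z$. Then $\xi-\lambda=\varrho/z$ and $h_1'(\xi)=-k_1'(\lambda)=\varrho$. Hence $\Omega=z/\varrho$, $\widehat K=\varrho/z$, and $\tau_1$ is a constant multiple of $z/\varrho^2$. Direct substitution in \eqref{L-K} gives $\widehat\cL=-16/\varrho^4$. Since $\Box^2\ln\varrho=8/\varrho^4$,
\[
\Box^2\ln\tau_1=-\frac{16}{\varrho^4}=\widehat\cL,\qquad\text{whereas}\qquad
\Box^2\ln\det\Omega=-\frac{8}{\varrho^4}.
\]

\item \emph{The complex projective plane.} The Fubini--Study metric with $R_{ab}=6g_{ab}$ is ASD for the orientation opposite to the complex one, and $\cP=\Box(\Box-4)$. Its twistor space is the flag manifold $\{\beta\cdot\nu=0\}\subset\mathbb{CP}^2\times\mathbb{CP}^{2*}$ \cite{AHS,Buchdahl}. In affine coordinates $(y_1,y_2)$, with $r^2:=|y_1|^2+|y_2|^2$, the twistor lines are
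\[
(\beta_0,\beta_1,\beta_2)=(-\bar y_1-\zeta\bar y_2,\,1,\,\zeta),\qquad
(\nu_0,\nu_1,\nu_2)=(1,y_1,y_2)\times\beta .
\]
Take $M=3$, zero seed, a constant $0\le\ell<1$, and
\[
h_1=\frac{\beta_0}{\beta_1},\qquad k_1=\frac{\nu_0}{\nu_2},\qquad
\eta_1=\Big(1,\frac{\ell\nu_1}{\nu_0},\frac{\ell\nu_2}{\nu_0}\Big),\qquad
\theta_1=\Big(1,\frac{\ell\beta_1}{\beta_0},\frac{\ell\beta_2}{\beta_0}\Big)^{T}.
\]
Where $y_1y_2\neq0$, we find
\[
\xi=-\frac{\bar y_1}{\bar y_2},\qquad \lambda=\frac{y_2}{y_1},\qquad
h_1'(\xi)=-\bar y_2,\qquad k_1'(\lambda)=\frac{y_1}{1+r^2},\qquad
\eta\theta=1+\frac{\ell^2}{r^2}.
\]
With $u:=r^2/(1+r^2)$ and $c:=\ell^2/(1-\ell^2)$, this gives
\[
\tau_1=\text{const}\cdot\sqrt{y_1\bar y_2}\;\frac{(u+c)\sqrt{1-u}}{u^2}.
\]
The function $\ln(y_1\bar y_2)$ is harmonic. On functions of $u$ one has $\Box=4u(1-u)\partial_u^2+(8-12u)\partial_u$, and therefore
\[
\Box\ln(1-u)=-8,\qquad
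\Box\ln(u+c)=-8+\frac{4(1+c)}{u+c}+\frac{4c(1+c)}{(u+c)^2}.
\]
Applying $\Box-4$ and using \eqref{Cauchy-formula}, we obtain
\begin{equation}\label{CP2}
\widehat\cL=-16-\frac{32c^2(1+c)(3+c-2u)}{(u+c)^4}.
\end{equation}

For $\ell=0$ this can be checked independently. The field is then abelian and corresponds to the line bundle $\mathcal O(1,-1)$, or its dual, on the flag manifold. Its curvature is $\pm2\mathrm i$ times the K\"ahler form, so $F_{ab}F^{ab}=-16$, as in \eqref{CP2}. The squared Laplacian would give $\Box^2\ln\tau_1=-16/u$ instead.

For $\ell>0$, the second term of \eqref{CP2} has integral $-16\pi^2$ against the volume element $\pi^2u\,\mathrm du$, $0\le u\le1$. This is the value of $\int\tr(F_{ab}F^{ab})$ for an instanton of charge one.
\end{enumerate}

\section{Concluding remarks}\label{sec-5}

The relation between the Yang--Mills Lagrangian density and a $\tau$-function requires no dimensional reduction, no soliton ansatz and no condition on the Ricci tensor. On every ASD four-manifold it takes the form
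\[
\tr(F_{ab}F^{ab})=\cP\ln\tau ,
\]
and this identity characterizes the Paneitz operator. The Fredholm determinant \eqref{tau} and the finite determinant \eqref{chi-tau} both satisfy it because of the variation formula \eqref{variation}.

One consequence concerns the action. By \eqref{Paneitz}, the action in a real domain on whose closure $\tau$ is defined and nonzero equals the boundary flux of
\[
\nabla^a\Box\ln\tau+\Big(2R^{ab}-\tfrac23Rg^{ab}\Big)\nabla_b\ln\tau .
\]

Our results are local and assume analyticity. We have not determined which data in Theorem~\ref{thm-Cauchy} give globally smooth unitary fields on a compact ASD manifold. An extension to quaternionic manifolds of higher dimension is also left open.

\appendix

\section{Proof of the variation identity \eqref{Cauchy-var}}\label{app}

Fix $s$, and let $D_+$ consist of small discs about the points $\xi_i(x_0)$. For nearby values of $s$, keep all rows of $B_i$ except the first independent of $s$. Put
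\[
X_+:=\delta\Psi_i\Psi_i^{-1}\quad\text{on the $i$th disc},\qquad X_-:=\delta\chi\,\chi^{-1}.
\]
Near $\lambda_j$ we have $X_-=\delta\widetilde\Psi_j\widetilde\Psi_j^{-1}$, so $X_-$ is holomorphic on $D_-$. Both $X_+$ and $X_-$ satisfy \eqref{X-eq} for the dressed field. From $\chi=\Psi_iH_i$ we get $X_+-X_-=-\Psi_i\,\delta H_iH_i^{-1}\Psi_i^{-1}$. Proposition~\ref{prop-var}(b), with $\Psi=\Psi_i$ on the $i$th circle, gives
\begin{equation}\label{A1}
\delta\widehat\cL=\cP\sum_{i=1}^Nr_i,\qquad
r_i:=-\Res_{\zeta=\xi_i}\tr\big(\delta H_iH_i^{-1}\Psi_i^{-1}\Psi_i'\big).
\end{equation}

Let $v_i(\zeta)$ be the $i$th column of $\theta(\zeta-\Lambda)^{-1}\Omega^{-1}$. The $i$th row of $\Omega$ is the value of $\eta_i\,\theta(\zeta-\Lambda)^{-1}$ at $\zeta=\xi_i$. Hence $\eta_iv_i=1$ at $\zeta=\xi_i$. Since $\theta$ and $\Lambda$ do not depend on $s$, Jacobi's formula gives
\begin{equation}\label{A2}
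\delta\ln\tau_N=\sum_{i=1}^N\Big[(\delta\eta_i)v_i+\delta\xi_i\,(\eta_iv_i)'
-\frac{\delta h_i'+h_i''\,\delta\xi_i}{2h_i'}\Big]_{\zeta=\xi_i}.
\end{equation}

We now compute $r_i$. Let $e=(1,0,\dots,0)^T\in\mathbb C^M$. Only the first row $\eta_i/h_i$ of $H_i$ varies, so
\[
\delta H_iH_i^{-1}=\frac1{h_i}\,e\,\big(\delta\eta_iH_i^{-1}-\delta h_i\,e^T\big).
\]
The matrix $H_i^{-1}$ is holomorphic at $\xi_i$. The pole is therefore simple, and
\begin{equation}\label{A3}
r_i=-\frac1{h_i'}\big(\delta\eta_iH_i^{-1}-\delta h_i\,e^T\big)\Psi_i^{-1}\Psi_i'e\,\Big|_{\zeta=\xi_i}.
\end{equation}

Consider the column $\psi:=(\zeta-\xi_i)H_iv_i$. It is holomorphic at $\xi_i$, with $\psi(\xi_i)=e/h_i'$. By \eqref{chi-id}, $\Psi_i\psi=(\zeta-\xi_i)\chi v_i$ is the $i$th column of $\theta\Omega^{-1}$, which does not depend on $\zeta$. Differentiating in $\zeta$ gives $\Psi_i^{-1}\Psi_i'e/h_i'=-\psi'$ at $\xi_i$. So \eqref{A3} becomes
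\[
r_i=\big(\delta\eta_iH_i^{-1}-\delta h_i\,e^T\big)\psi'\,\big|_{\zeta=\xi_i}.
\]
Next, differentiate the three identities
\[
H_i^{-1}\psi=(\zeta-\xi_i)v_i,\qquad H_i^{-1}e=h_iB_i^{-1}e,\qquad
e^T\psi=\frac{\zeta-\xi_i}{h_i}\,\eta_iv_i .
\]
At $\zeta=\xi_i$ they give
\[
H_i^{-1}\psi'=v_i-B_i^{-1}e,\qquad
e^T\psi'=\frac{(\eta_iv_i)'}{h_i'}-\frac{h_i''}{2(h_i')^2}.
\]
Moreover, $\delta h_i=-h_i'\,\delta\xi_i$ at $\zeta=\xi_i$. Hence
\[
r_i=\Big[(\delta\eta_i)v_i+\delta\xi_i\,(\eta_iv_i)'-\frac{h_i''\,\delta\xi_i}{2h_i'}-\delta\eta_iB_i^{-1}e\Big]_{\zeta=\xi_i}.
\]
Comparison with \eqref{A2} yields
\[
\delta\ln\tau_N-\sum_{i=1}^Nr_i
=\sum_{i=1}^N\Res_{\zeta=\xi_i}\Big(\frac{\delta\eta_iB_i^{-1}e}{h_i}\,h_i'-\frac1{2h_i}\,(\delta h_i)'\Big).
\]
The seed is fixed, so $\delta\eta_i$ is a row solution, while $B_i^{-1}e$ is a column solution. Thus $\delta\eta_iB_i^{-1}e$ is a scalar twistor function, as are $h_i$ and $\delta h_i$. By Proposition~\ref{prop-var}(a), $\cP$ annihilates the right-hand side. Together with \eqref{A1}, this proves \eqref{Cauchy-var}.\qed

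\end{document}
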